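\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Borel}{Borel}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Barc}{Bar}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{When multi-Rees algebras of Borel ideals are Koszul}
\author{Claude}
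\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the multi-Rees algebra of a collection of Borel ideals to be Koszul, in terms of a smaller algebra built from the Borel generators alone. We use it to determine exactly which numbers and degrees of Borel generators force the Koszul property. We also extend the theorem that a two-Borel ideal has a Koszul Rees algebra to Borel generators of different degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A standard graded algebra $A$ over a field $\kk$ is \emph{Koszul} if $\Tor_i^A(\kk,\kk)$ is concentrated in degree $i$ for every $i$. Algebras defined by a Gr\"obner basis of quadrics are Koszul, and Koszul algebras are defined by quadrics \cite{CDR}. We study this property for the multi-Rees algebra and the fiber ring
\[
\cR=R[I_1t_1,\dots,I_rt_r],\qquad \cF=\cR/(x_1,\dots,x_n)\cR
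\]
of Borel (that is, strongly stable) ideals $I_1,\dots,I_r$ of $R=\kk[x_1,\dots,x_n]$. We say that a Borel ideal has \emph{type $(g,d)$} if it has exactly $g$ Borel generators, all of degree $d$.

For $r=1$, the algebras are Koszul in type $(1,d)$ \cite{DN,BC} and in type $(g,2)$ \cite{CNPY}. DiPasquale, Francisco, Mermin, Schweig, and Sosa \cite{DFMSS} proved the same in type $(2,d)$, answering a question of Conca in the equigenerated case. With three Borel generators the property can fail.

\begin{example}[Conca and De Negri; see {\cite[Example 1.3]{BC}}]\label{e:CDN}
The fiber ring of $\Borel(x_1^3x_3^3,\,x_2^6,\,x_1^2x_2^2x_3^2)$ has a minimal relation of degree three.
\end{example}

The paper \cite{DFMSS} ends by asking about several ideals, each with one or two Borel generators. DiPasquale and Jabbar Nezhad \cite{DJ} proved that $\cR$ is Koszul when all the ideals are principal Borel. Kara, Lin, and Sosa Castillo \cite{KLS} proved it for two ideals of type $(2,2)$. They also showed that a general positive answer is possible only if at most two of the ideals are two-Borel, and only if these have degree at most three when there are two of them. Their work leads to the following problem.

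\begin{question}\label{q:main}
Which lists of types force $\cR$ to be Koszul?
\end{question}

We answer this completely. Note that a type $(g,d)$ with $g\ge2$ occurs only for $d\geq2$.

\begin{thm}\label{t:class}
Fix a field $\kk$ and types $(g_1,d_1),\dots,(g_r,d_r)$. The algebra $\cR$ is Koszul for all $n$ and all Borel ideals of these types if and only if, after the types with $g_c=1$ are deleted, one of the following holds.
\begin{enumerate}
\item No type remains.
\item One type remains, and it is $(2,d)$, or $(g,2)$, or $(3,d)$ with $d\le5$, or $(4,3)$.
\item Two types remain, and each is either $(2,3)$ or of the form $(g,2)$.
\end{enumerate}
The same holds for $\cF$. For every other list there are ideals of the given types for which $\cF$ has a minimal cubic relation.
\end{thm}

In particular, for ideals with at most two Borel generators the necessary conditions of \cite{KLS} are sufficient, and the degree in Example \ref{e:CDN} is the smallest possible.

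Theorem \ref{t:class} rests on a criterion for individual collections, which needs no assumption on degrees. If some $I_c$ is not equigenerated, then $\cR$ need not be standard graded. We then use the usual local notion \cite{HI} and ask whether $\gr_\mm\cR$ is Koszul, where $\mm$ is the ideal generated by the nonconstant monomials of $\cR$. For equigenerated ideals, $\gr_\mm\cR\cong\cR$. In Section \ref{s:skeleton} we attach to the collection a graded algebra $C$ over $P=\kk[z_1,\dots,z_{n-1}]$, its \emph{skeleton}. It has one algebra generator for each Borel generator.

\begin{thm}\label{t:criterion}
For arbitrary nonzero proper Borel ideals $I_1,\dots,I_r$, the following are equivalent.
\begin{enumerate}
\item $\gr_\mm\cR$ is Koszul.
\item $\cF$ is Koszul.
\item $\Tor_i^C(P,\kk)_k=0$ whenever $k>i$.
\end{enumerate}
\end{thm}

\begin{remark}
The skeleton of a two-Borel ideal is a hypersurface whose equation is linear over $P$. This explains the theorem of \cite{DFMSS}, and it answers Conca's question without the equigenerated hypothesis (Corollary \ref{c:twoborel}).
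\end{remark}

Section \ref{s:borel} collects facts about principal Borel ideals. Section \ref{s:skeleton} defines the skeleton, and Section \ref{s:criterion} proves Theorem \ref{t:criterion}. Sections \ref{s:one} and \ref{s:two} bound the regularity of the skeletons of one and of two ideals. Section \ref{s:class} completes the proof of Theorem \ref{t:class}, and Section \ref{s:conclusion} returns to Gr\"obner bases.

\section{Notation and background for Borel ideals}\label{s:borel}

A \emph{Borel move} replaces a monomial $m$ by $mx_a/x_b$, where $a<b$ and $x_b\mid m$. A monomial ideal is \emph{Borel} if it is closed under Borel moves. We write $\Borel(M_1,\dots,M_g)$ for the smallest Borel ideal containing $M_1,\dots,M_g$. The members of the unique minimal such list are the \emph{Borel generators}. Vectors are compared coordinatewise, and $e_i$ denotes a unit vector.

\begin{notation}
For $m=x_1^{a_1}\cdots x_n^{a_n}$, put $\tau_i(m)=a_1+\dots+a_i$. Then $\tau$ is an isomorphism from the monoid of monomials of $R$ onto
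\[
\Lambda=\{u\in\NN^n: u_1\le\dots\le u_n\}.
\]
For $u\in\Lambda$, let $W(u)$ be the set of monomials $w$ of degree $u_n$ with $\tau(w)\ge u$.
\end{notation}

We use two standard facts (see \cite[Section 3]{DJ} and \cite{DN}):
\begin{equation}\label{eq:borel}
m\in\Borel(M)\iff\tau(m)\ge\tau(M),\qquad \Borel(M)\Borel(N)=\Borel(MN).
\end{equation}
The first is usually stated for $\deg m=\deg M$; in general, apply it to the product of the first $\deg M$ variables of $m$. The second holds because a Borel move on a product can be performed on one factor. Thus $W(u)W(u')=W(u+u')$.

Of two monomials of the same degree, call \emph{later} the one with the larger exponent at the last variable where they differ.

\begin{defn}
Let $u^1,\dots,u^p\in\Lambda$, and let $\mu=w_1\cdots w_p$ with $w_j\in W(u^j)$. An \emph{exchange} replaces $w_j,w_l$ by $w_jx_b/x_a,\ w_lx_a/x_b$, where $j<l$, $a<b$, $x_a\mid w_j$, $x_b\mid w_l$, and $w_jx_b/x_a\in W(u^j)$. The factorization is \emph{greedy} if it admits no exchange.
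\end{defn}

The next lemma is a variant of \cite[Lemma 5.1]{DFMSS}. Greedy factorizations also underlie \cite{DJ}.

\begin{lem}\label{l:greedy}
Every $\mu\in W(u^1+\dots+u^p)$ has exactly one greedy factorization.
\end{lem}

\begin{proof}
An exchange makes $w_j$ later and fixes $w_1,\dots,w_{j-1}$, so repeated exchanges lead to a greedy factorization. Suppose two greedy factorizations begin with $w_1$ and $w_1'$, where $w_1'$ is later. Let $x_b$ be the last variable where these differ. Then $x_b$ divides $\mu/w_1$, and $\tau_{b-1}(w_1)>\tau_{b-1}(w_1')\ge u^1_{b-1}$. Let $a<b$ be maximal with $x_a\mid w_1$. For $a\le i<b$ we have $\tau_i(w_1)=\tau_{b-1}(w_1)>u^1_i$. Hence $w_1x_b/x_a\in W(u^1)$, and an exchange is possible, a contradiction. So the first factors agree, and we finish by induction on $p$.
\end{proof}

\begin{cor}\label{c:principal}
Let $u^1,\dots,u^g\in\Lambda$ and $O\subset\{1,\dots,g\}$. Let $A$ be the quotient of $\kk[wX_j: w\in W(u^j),\ 1\le j\le g]\subset R[X_1,\dots,X_g]$ by the span of its monomials divisible by $X_j^2$ for some $j\in O$. Graded by degree in the $X_j$, the algebra $A$ is Koszul.
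\end{cor}

\begin{proof}
Present $A$ by variables $Y_{j,w}\mapsto wX_j$. Put $Y_{j,w}<Y_{l,w'}$ if $j<l$, or if $j=l$ and $w$ is later than $w'$, and use the reverse lexicographic order. For $Y_{j,w}\le Y_{l,w'}$, an exchange on $w,w'$ gives a quadratic relation with leading term $Y_{j,w}Y_{l,w'}$. Take these relations together with the monomials $Y_{j,w}Y_{j,w'}$ for $j\in O$. A monomial divisible by none of the leading terms, written in increasing order, gives a greedy factorization. By Lemma \ref{l:greedy}, such monomials have distinct nonzero images in $A$. So the relations form a Gr\"obner basis of quadrics.
\end{proof}

For $O=\emptyset$ this is the result of \cite{DJ} mentioned above.

\section{The skeleton of a multi-Rees algebra}\label{s:skeleton}

\begin{defn}
Let $J_c\subset\kk[z_1,\dots,z_n]$ be generated by the monomials $z^{\tau(M)}$, where $M$ ranges over the Borel generators of $I_c$. Let $B=\kk[z_1,\dots,z_n][J_1t_1,\dots,J_rt_r]$. The \emph{skeleton} of $I_1,\dots,I_r$ is $C=B/z_nB$. The monomial $z^vt^\bk$ has \emph{multidegree} $v$ and \emph{level} $|\bk|=k_1+\dots+k_r$. The part of $C$ of level zero is $P=\kk[z_1,\dots,z_{n-1}]$.
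\end{defn}

The index $k$ in Theorem \ref{t:criterion}(3) is the level. If the $I_c$ are equigenerated, we can absorb $z_n^{d_c}$ into $t_c$. In that case $C$ is the multi-Rees algebra of the ideals of $P$ obtained from the $J_c$ by setting $z_n=1$.

\begin{defn}
An $\NN^n$-graded $P$-module $E$ is a \emph{$\Lambda$-module} if multiplication $z_i\colon E_{v-e_i}\to E_v$ is bijective whenever $v\in\ZZ^n$, $i<n$, and $v_i>v_{i+1}$. We put $\Phi(E)=\bigoplus_{v\in\Lambda}E_v$.
\end{defn}

The functor $\Phi$ is exact and takes algebras to algebras. We have $\Phi(P)=\kk$, and $\Phi(P(-u))$ has basis $W(u)$ for $u\in\Lambda$.

\begin{lem}\label{l:lambda}
\begin{enumerate}
\item The modules $P(-u)$ for $u\in\Lambda$, and the level components of $C$, are finitely generated $\Lambda$-modules.
\item If $Y$ is a bounded complex of finitely generated $\Lambda$-modules, then the minimal free resolution of $Y$ has a finite basis with multidegrees in $\Lambda$.
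\end{enumerate}
\end{lem}

\begin{proof}
If $u\in\Lambda$ and $v_i>v_{i+1}$, then $v\ge u$ if and only if $v-e_i\ge u$. So $P(-u)$ is a $\Lambda$-module, as is any ideal of $\kk[z_1,\dots,z_n]$ generated by monomials $z^u$ with $u\in\Lambda$. This applies to $J=J_1^{k_1}\cdots J_r^{k_r}$ and to $z_nJ$, and hence $J/z_nJ$ is a $\Lambda$-module. This proves (1).

For (2), suppose $v_i>v_{i+1}$. In multidegree $v$, the Koszul complex of $z_1,\dots,z_{n-1}$ on $Y$ is the cone of a map with components $z_i\colon Y_{v-\varepsilon-e_i}\to Y_{v-\varepsilon}$, where $\varepsilon\in\{0,1\}^{n-1}\times\{0\}$ and $\varepsilon_i=0$. All these components are bijective. So the Koszul homology vanishes outside $\Lambda$.
\end{proof}

Since $z_n$ is a nonzerodivisor on $B$, we have $\gr_{(z_n)}B=C[z_n]$. In this ring we give $z_n$ level one.

\begin{prop}\label{p:phi}
There are graded isomorphisms $\cF\cong\Phi(C)$ and $\gr_\mm\cR\cong\Phi(C[z_n])$.
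\end{prop}

\begin{proof}
Let $m$ be a monomial and $v=\tau(m)$. By \eqref{eq:borel}, we have $mt^\bk\in\cR$ if and only if $v\ge u$ for some vector $u$ that is a sum of $k_c$ vectors $\tau(M)$ from the Borel generators of $I_c$, for each $c$. This is also the condition for $z^vt^\bk\in B$. Hence $\cR\cong\Phi(B)$.

Let $\nu$ be the maximum of $v_n-u_n$ over all such $u$. Then $\nu$ is the $z_n$-adic order of $z^vt^\bk$ in $B$. By \eqref{eq:borel}, it is also the largest degree of $m'$ in a factorization $m=m'm''$ with $m''\in I_1^{k_1}\cdots I_r^{k_r}$. So the $\mm$-adic order of $mt^\bk$ is $|\bk|+\nu$. In both $\gr_\mm\cR$ and $\Phi(C[z_n])$, the product of two monomials is the usual one if their values of $\nu$ add, and is zero otherwise. This gives the second isomorphism. The first is its restriction to the monomials with $\nu=0$.
\end{proof}

\section{A criterion for the Koszul property}\label{s:criterion}

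We compare $C$ and $\Phi(C)$ through a differential graded (dg) model of $C$. See \cite{Av} for dg algebras and their $\Tor$. The idea of reading the Koszul property from the degrees of the variables in a minimal model is well known; see \cite{AP}.

\begin{prop}\label{p:transfer}
Let $C$ be a commutative algebra graded by multidegree and level. Suppose that its part of level zero is $P$, and that each level is a finitely generated $\Lambda$-module. Then the following are equivalent.
\begin{enumerate}
\item $\Tor_i^{\Phi(C)}(\kk,\kk)_k=0$ for all $k>i$.
\item $\Tor_i^C(P,\kk)_k=0$ for all $k>i$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The model.} We construct a quasi-isomorphism $D\to C$ of dg $P$-algebras. Here $D$ is obtained from $P$ by adjoining variables $X$ with homological degree $|X|\geq0$, level $\lev X\geq1$, and multidegree in $\Lambda$. The variables are polynomial in even homological degree and exterior in odd degree.

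Suppose that the subalgebra $D^{<k}$ on the variables of level less than $k$ has been constructed, and that it maps quasi-isomorphically to $C$ in levels less than $k$. The cone $Y$ of $(D^{<k})_k\to C_k$ is a bounded complex of finitely generated $\Lambda$-modules. Let $U^k\to Y$ be its minimal free resolution, and adjoin a basis of $U^k$ as the variables of level $k$. The differential of $U^k$ and the two components of $U^k\to Y$ define their differentials and their images in $C$. The resulting map is a quasi-isomorphism in level $k$, since its cone is, up to signs, the cone of $U^k\to Y$. By Lemma \ref{l:lambda}, the new multidegrees lie in $\Lambda$. Note that $D_k/(D^{<k})_k=U^k$ is a minimal complex.

Call a variable $X$ \emph{good} if $\lev X\le|X|+1$. We show that each of (1) and (2) holds if and only if all variables are good.

\emph{Bar complexes.} Let $\Psi$ denote either $\Phi$ or $-\otimes_P\kk$. Then $\Psi D$ is a dg algebra with $\kk$ in level zero. Its reduced bar complex $\Barc(\Psi D)$ is spanned by tensors $[y_1|\cdots|y_p]$ of elements of positive level, in homological degree $p+\sum|y_j|$. For $\Psi=\Phi$ its homology is $\Tor^{\Phi(C)}(\kk,\kk)$, because $\Phi$ is exact. For $\Psi=-\otimes_P\kk$ its homology is $\Tor^D(P,\kk)=\Tor^C(P,\kk)$, because $D$ is free over $P$.

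We claim that
\begin{equation}\label{eq:good}
\text{if all variables of $D^{<k}$ are good, then } H_i(\Barc(\Psi D^{<k}))_\ell=0\text{ for }\ell>i.
\end{equation}
Filter the bar complex by $\sum|y_j|$. The first page of the spectral sequence is $\Tor^A(\kk,\kk)$, where $A$ is the algebra underlying $\Psi D^{<k}$. It is graded by the exponent vectors $a$ of the monomials $X^a$.

Apart from the sign rule $X^aX^b=\pm X^{a+b}$, the algebra $A$ is one of those in Corollary \ref{c:principal}. Here $O$ is the set of odd variables, and the $u^j$ are the multidegrees of the variables if $\Psi=\Phi$, and zero otherwise. The sign is a bimultiplicative function $\epsilon(a,b)$. Rescaling a tensor with exponent vectors $a^1,\dots,a^p$ by $\prod_{j<l}\epsilon(a^j,a^l)$ removes it from the bar complex. By Corollary \ref{c:principal}, $\Tor_p^A(\kk,\kk)$ therefore lives in exponents with $\sum a_X=p$. Such a class has total homological degree $\sum a_X(|X|+1)$, which is at least its level $\sum a_X\lev X$. This proves \eqref{eq:good}.

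If all variables are good, then \eqref{eq:good} for large $k$ gives (1) and (2). Otherwise, let $k$ be the least level of a variable that is not good, and let $h$ be the least homological degree of a variable of level $k$. Then $h+1<k$. An element of level $k$ can occur in a tensor of level $k$ only if $p=1$. So the quotient of $\Barc(\Psi D)_k$ by $\Barc(\Psi D^{<k})_k$ is $\Psi U^k$, shifted up by one. We obtain an exact sequence
\[
H_{h+1}(\Barc(\Psi D))_k\longrightarrow H_h(\Psi U^k)\longrightarrow H_h(\Barc(\Psi D^{<k}))_k,
\]
whose last term is zero by \eqref{eq:good}. The complex $U^k$ is minimal and begins in degree $h$, with basis in multidegrees from $\Lambda$. Hence the middle term is nonzero for both choices of $\Psi$. So the first term is nonzero, and both (1) and (2) fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Apply Propositions \ref{p:phi} and \ref{p:transfer} to $C$ and to $C[z_n]$. Adjoining a polynomial variable of level one tensors $\Tor^C(P,\kk)$ with an exterior algebra on one class of homological degree and level one. So condition (3) is the same for $C$ and for $C[z_n]$.
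\end{proof}

\begin{notation}
List the Borel generators of all the ideals as $M_1,M_2,\dots$, and let $S=P[T_1,T_2,\dots]$. It surjects onto $C$ by $T_j\mapsto z^{\tau(M_j)}t_c$, where $I_c$ is the ideal from which $M_j$ was listed. For a graded $S$-module $E$, put
\[
\reg E=\sup\{k-i:\Tor_i^S(E,\kk)_k\ne0\},
\]
where $k$ is the level. Adding a principal Borel ideal to the collection adjoins a polynomial variable to both $S$ and $C$, so it does not change $\reg C$.
\end{notation}

The next step is a relative form of a standard argument \cite{CDR}.

\begin{cor}\label{c:reg}
If $\reg C\le1$, then $\gr_\mm\cR$ and $\cF$ are Koszul.
\end{cor}

\begin{proof}
Let $E$ be a finitely generated graded $C$-module with $\reg E\le e$. Then $E$ is generated in levels at most $e$. Its minimal free cover over $C$ thus has regularity at most $e+1$, and so does the kernel of the cover. Since $\reg P=0$, the $i$th syzygy of $P$ over $C$ has regularity at most $i$, and it is generated in levels at most $i$. This is condition (3) of Theorem \ref{t:criterion}.
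\end{proof}

\begin{cor}\label{c:twoborel}
Let $I_1,\dots,I_{r-1}$ be principal Borel, and let $I_r$ have at most two Borel generators, not necessarily of the same degree. Then $\gr_\mm\cR$ and $\cF$ are Koszul.
\end{cor}

\begin{proof}
If $I_r$ is principal Borel, then $C=S$. Otherwise $J_r$ is a monomial multiple of $(f,h)$, where $f$ and $h$ are coprime monomials. So $B$ is defined by a single equation $hT_1-fT_2$. Since $z_n$ divides at most one of $f$ and $h$, the skeleton is $S$ modulo a nonzero element of level one. Hence $\reg C=0$.
\end{proof}

\section{The skeleton of one Borel ideal}\label{s:one}

In this section and the next, all ideals are equigenerated. We bound $\reg C$ by means of initial ideals. For a monomial ideal $Q\subset S$ and $s\in\NN^{n-1}$, let $Q_s\subset\kk[T]$ be spanned by the monomials $T^a$ with $z^sT^a\in Q$.

\begin{lem}\label{l:slices}
Let $L\subset S$ be a graded ideal with initial ideal $Q$. If $\reg\kk[T]/Q_s\le e$ for every $s$, then $\reg S/L\le e$.
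\end{lem}

\begin{proof}
Multigraded Betti numbers can only increase on passing to an initial ideal \cite[Theorem 8.29]{MS}, so we may assume $L=Q$. Consider the Koszul complex of all the variables on $S/Q$, and take its part with $z$-exponent $s$. This is filtered by the Koszul complexes of the $T_j$ on $\kk[T]/Q_{s-\varepsilon}$, for $0/1$ vectors $\varepsilon\le s$, each shifted up by $|\varepsilon|$. Its homology in degree $i$ therefore has level at most $i+e$.
\end{proof}

\begin{remark}\label{r:slices}
The hypothesis holds with $e=0$ if $Q_s$ is the unit ideal or is generated by variables. It holds with $e=1$ if $Q_s$ is generated by variables and quadratic monomials, provided the quadratic minimal generators either share a variable or are the edges of a Ferrers graph. In both cases these quadrics generate an ideal with a linear resolution; for Ferrers graphs, see \cite{CN}.
\end{remark}

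\begin{defn}
A \emph{move} is an integer vector $\Delta$, indexed by the Borel generators, whose entries sum to zero within each ideal. We call the indices $1\le i<n$ \emph{columns}. The \emph{load} of $\Delta$ in column $i$ is
\[
\lambda_i(\Delta)=\sum_j\Delta_j\tau_i(M_j).
\]
The move is \emph{allowed} at $z^sT^a$ if $a+\Delta\ge0$ and $\lambda(\Delta)\le s$. Column $i$ is \emph{tight} if $s_i=0$.
\end{defn}

The monomials with the same image in $C$ as $z^sT^a$ are the $z^{s-\lambda(\Delta)}T^{a+\Delta}$ with $\Delta$ allowed. Given a monomial order $\prec$ on $\kk[T]$, extend it to $S$ by comparing $T$-parts first, and let $Q$ be the initial ideal of the kernel of $S\to C$. Write $\Delta=\Delta^+-\Delta^-$ for the decomposition into positive and negative parts. Call $\Delta$ a \emph{descent} if $T^{\Delta^+}\prec T^{\Delta^-}$. Then $T^a\in Q_s$ if and only if some descent $\Delta$ is allowed at $z^sT^a$, and in that case $T^{\Delta^-}\in Q_s$ as well.

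We say that $\Delta$ \emph{dominates} $\Delta'$ if $\Delta'^-\le\Delta^-$, and $\lambda_i(\Delta')\le\lambda_i(\Delta)$ whenever $\lambda_i(\Delta')>0$. Then $\Delta'$ is allowed wherever $\Delta$ is. When a column $i$ is understood, we write $u_j=\tau_i(M_j)$. Each $u_j$ weakly increases with $i$.

The first argument is in the spirit of the work of Peeva and Sturmfels on lattices of rank two \cite{PS}.

\begin{prop}\label{p:three}
The skeleton of an ideal of type $(3,d)$ with $d\le5$ has $\reg C\le1$.
\end{prop}

\begin{proof}
Suppose one column has $u_j-u_l\ge3$ and another has $u_l-u_j\ge3$. Then the later of the two has an entry at least $6$, which is impossible. In particular, we may label the generators so that no column has $u_3-u_1\ge3$. Use the lexicographic order with $T_1\succ T_2\succ T_3$, and consider the moves
\[
(0,-1,1),\ (-1,-1,2),\ (-1,0,1),\ (-2,1,1),\ (-1,1,0),\ (-1,2,-1),\ (0,1,-1).
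\]
All but the last are descents. Any two consecutive moves form a basis of the lattice of moves and never have opposite signs in the same coordinate. The cones they span cover the half-plane $\Delta_1\le0$. Each consecutive pair has the form
\[
\rho=\pm(e_b-e_c),\qquad \rho'=\pm(2e_b-e_a-e_c),
\]
with the same sign and with $\{a,b,c\}=\{1,2,3\}$.

Write a descent as $\Delta=m\rho+m'\rho'$ for such a pair, with $m,m'\in\NN$. We claim that $\Delta$ dominates a descent in the list. This is clear if $m=0$ or $m'=0$, so suppose both are positive. Then $\Delta$ dominates $\rho$ unless some column has $\lambda_i(\rho)>0>\lambda_i(\rho')$, and it dominates $\rho'$ unless some column has $\lambda_i(\rho')>0>\lambda_i(\rho)$.

Take the plus sign; the minus sign interchanges the two conditions. The first condition gives $u_b-u_c\ge1$ and $u_a-u_b\ge2$, so $u_a-u_c\ge3$. Similarly, the second gives $u_c-u_a\ge3$. They cannot both occur, so $\Delta$ dominates $\rho$ or $\rho'$. For the last pair, the second condition would give $u_3-u_1\ge3$, so there $\Delta$ dominates the descent $\rho'=(-1,2,-1)$. This proves the claim.

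Thus each $Q_s$ is generated by some of $T_1,T_2,T_1^2,T_1T_2,T_1T_3$, and Lemma \ref{l:slices} applies.
\end{proof}

\begin{prop}\label{p:four}
The skeleton of an ideal of type $(4,3)$ has $\reg C\le1$.
\end{prop}

\begin{proof}
Order the four cubics so that the indices of their middle variables weakly increase. Then in every column,
\begin{equation}\label{eq:middle}
j<l\text{ and }u_l\ge2\quad\Longrightarrow\quad u_j\ge2.
\end{equation}
In particular, if $j<l$ and $u_l>u_j$, then $(u_j,u_l)$ is $(0,1)$ or $(2,3)$. Use the lexicographic order with $T_1\succ\dots\succ T_4$, and let $\Delta$ be a descent allowed at $z^sT^a$. We find an allowed descent whose negative part is a variable or is $T_1$ times a variable. Lemma \ref{l:slices} then finishes the proof.

\emph{Case 1: $\Delta$ has only one negative entry or only one positive entry.} Let $f$ be the first index with $\Delta_f<0$ and $j$ the last with $\Delta_j>0$, so $f<j$. Consider a column with $u_j>u_f$, and hence $u_j-u_f=1$. By \eqref{eq:middle}, we have $u_l\ge u_f$ for all $l\le j$, and $u_l\le u_j$ for all $l\ge f$. Now $\Delta$ is a sum of moves $e_l-e_f$ with $l\le j$, or a sum of moves $e_j-e_l$ with $l\ge f$. In either case $e_j-e_f$ is one of the summands, and $\lambda_i(\Delta)\ge1$. So $\Delta$ dominates $e_j-e_f$.

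\emph{Case 2: $\Delta$ is negative at $1,f$ and positive at $j,l$.} We may assume that neither $e_j-e_1$ nor $e_l-e_1$ is allowed. Then $e_j-e_1$ is blocked by a tight column in which $(u_1,u_j)$ is $(0,1)$ or $(2,3)$. Call such a column \emph{low} or \emph{high} respectively, and do the same for $l$. In a tight column we have $\lambda_i(\Delta)\le0$.

In a low column for $j$, all entries are at most $1$. Since $\Delta_j+\Delta_l>-\Delta_f$, the inequality $\lambda_i(\Delta)\le0$ forces
\[
(u_1,u_f,u_j,u_l)=(0,1,1,0)\quad\text{and}\quad\Delta_j\le-\Delta_f.
\]
The vectors $(0,1,1,0)$ and $(0,1,0,1)$ are incomparable, so $j$ and $l$ do not both have low columns. They do not both have high columns either, since the later one would have $u_1=2$ and $u_j=u_l=3$, and hence positive load. So we may assume that $j$ has a low column $i_0$ and $l$ has a high column $i_1$. We can then write
\[
\Delta=m_1(e_l-e_1)+m_2(e_j-e_f)+m_3(e_l-e_f),\qquad m_1,m_2\ge1,\quad m_3\ge0.
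\]
Since $\lambda_{i_1}(\Delta)\le0$, column $i_1$ has $u_j<u_f$, and in particular $u_j\le2$.

We claim that $\Delta$ dominates the descent $\Delta'=(e_l-e_1)+(e_j-e_f)$. It is enough to show that $u_l\ge u_1$, $u_j\ge u_f$, and $u_l\ge u_f$ in each column $i$ with $\lambda_i(\Delta')>0$. There are four possibilities.
\begin{itemize}
\item If $i\le i_0$, then $u_1=u_l=0$. So $u_j=1$ and $u_f=0$.
\item If $i>i_0$ and $u_1\le1$, then $u_f=u_j=1$ and $u_l\le1$. So $u_l=1$ and $u_1=0$.
\item If $u_1\ge2$ and $u_l=3$, then $u_l-u_1\le1$. So $u_j\ge u_f$.
\item If $u_1\ge2$ and $u_l\le2$, then $i_0<i<i_1$. Hence $u_1=2$, $u_j\le2$, and $u_f\ge1$. So $u_l=u_j=2$ and $u_f=1$.
\end{itemize}
The three inequalities hold in each case.
\end{proof}

We turn to quadrics.

\begin{notation}\label{n:quadric}
An ideal of type $(g,2)$ has Borel generators $M_j=x_{\alpha_j}x_{\beta_j}$ with
\[
\alpha_1<\dots<\alpha_g\le\beta_g<\dots<\beta_1.
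\]
Call column $i$ \emph{left} if $i<\alpha_g$, and \emph{right} otherwise. Put $j(i)=\#\{j:\alpha_j\le i\}$ for left columns and $j(i)=\#\{j:\beta_j>i\}$ for right columns. Thus $j(i)$ weakly increases on the left and weakly decreases on the right. If $a\in\ZZ^g$ has partial sums $p_j=a_1+\dots+a_j$, with $p_0=0$, then
\begin{equation}\label{eq:load}
\sum_ja_j\tau_i(M_j)=\begin{cases}p_{j(i)}&\text{if $i$ is left},\\ 2p_g-p_{j(i)}&\text{if $i$ is right}.\end{cases}
\end{equation}
For a move, $p_g=0$.
\end{notation}

\begin{prop}\label{p:quadric}
Let $C$ be the skeleton of an ideal of type $(g,2)$. Then $\reg C=0$. Moreover, let $h$ be the product of the $z_i$ over an interval $\Omega$ of columns on one side, and let $f$ be any monomial supported on the other side. Then the ideal $\mathfrak a=(hC:_Cf)$ has $\reg\mathfrak a\le1$.
\end{prop}

\begin{proof}
Use an order with $T_1\prec\dots\prec T_g$. The descent $e_j-e_{j+1}$ is allowed at $z^sT_{j+1}$ unless some tight left column has $j(i)=j$. Let $\Delta$ be a descent allowed at $z^sT^a$. Some partial sum $p_j$ of $\Delta$ is positive, since otherwise $-\Delta$ would be a sum of descents. For the last such $j$ we have $a_{j+1}>0$, and no tight left column has $j(i)=j$. Hence $T_{j+1}\in Q_s$. So each $Q_s$ is generated by variables, and $\reg C=0$.

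For the second claim, reversing the order of the $T_j$ interchanges the two sides in the formula for the load of a move. The argument below uses only this formula and the monotonicity of $j(i)$ on each side. So we may assume that $\Omega$ is on the left.

It suffices to prove $\reg C/\mathfrak a\le0$. The initial ideal $Q'$ of the kernel of $S\to C/\mathfrak a$ is spanned by $Q$ and the monomials mapping into $\mathfrak a$. Let $T^a\in Q'_s\smallsetminus Q_s$. We show that $Q'_s$ contains $1$ or a variable dividing $T^a$.

Define $s'\in\ZZ^{n-1}$ by $z^{s'}=z^sf/h$. Since $z^sT^a$ maps into $\mathfrak a$, there is a move $\Delta$ with $a+\Delta\ge0$ and $\lambda(\Delta)\le s'$. Let $p_j$ be its partial sums. If $\Omega$ has no tight column, then $h\mid z^s$ and $1\in Q'_s$. Otherwise, let $b'\le b$ be the least and greatest values of $j(i)$ on the tight columns of $\Omega$. On these columns $p_{j(i)}\le-1$. So there is an index $c\le b'$ with $a_c>0$, and we take the largest one.

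We claim that $p_j\le-1$ for $c\le j\le b$, and use downward induction on $j$. We know this for $j=b$ and $j=b'$. For any other $j$, if $a_{j+1}=0$, then $\Delta_{j+1}\ge0$ and $p_j\le p_{j+1}$. If $a_{j+1}>0$, then $b'<j<b$, and $T_{j+1}\notin Q_s$. So some tight left column has $j(i)=j$. This column lies between two columns of $\Omega$, hence in $\Omega$, and again $p_j\le-1$.

The move $e_{b+1}-e_c$ has partial sums $-1$ on $[c,b]$ and $0$ elsewhere. Its load is at most $s'$. On the left this holds because $s'_i\geq0$ except in the tight columns of $\Omega$, where both $s'_i$ and the load are $-1$. On the right, $s'_i\geq0$, and where the load is $1$ the claim gives $s'_i\ge-p_{j(i)}\ge1$. Hence $T_c\in Q'_s$, and Lemma \ref{l:slices} applies.
\end{proof}

\section{The skeleton of two Borel ideals}\label{s:two}

We now write $T_j$ for the variables of $I_1$ and $T'_l$ for those of $I_2$. A \emph{run} of a set of integers is a maximal subset of consecutive integers.

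\begin{prop}\label{p:qq}
The skeleton of two ideals of types $(g,2)$ and $(g',2)$ has $\reg C\le1$.
\end{prop}

\begin{proof}
Use Notation \ref{n:quadric} for both ideals, writing $l(i)$ and $q_l$ for the second. After interchanging the ideals if necessary, every left column of $I_2$ is a left column of $I_1$. Call a column \emph{early} if it is left for both ideals, and \emph{late} if it is right for both. The load of a move is
\[
p_{j(i)}+q_{l(i)}\ \text{ (early)},\qquad -p_{j(i)}-q_{l(i)}\ \text{ (late)},\qquad p_{j(i)}-q_{l(i)}\ \text{ (otherwise)}.
\]
Use an order with $T_1\succ\dots\succ T_g$ and $T'_1\prec\dots\prec T'_{g'}$. Then every nonzero move with $p\le0$ and $q\ge0$ is a descent.

Fix $s$. For a monomial $\mu\in\kk[T,T']$, call a pair of sets $U\subset[1,g-1]$ and $V\subset[1,g'-1]$, not both empty, \emph{closed} if the following hold.
\begin{enumerate}
\item[(a)] If $i$ is tight and early and $l(i)\in V$, then $j(i)\in U$.
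\item[(b)] If $i$ is tight and late and $j(i)\in U$, then $l(i)\in V$.
\item[(c)] If $j$ begins a run of $U$, then $T_j\mid\mu$. If $l$ ends a run of $V$, then $T'_{l+1}\mid\mu$.
\end{enumerate}
If a descent is allowed at $z^s\mu$, then $U=\{j:p_j<0\}$ and $V=\{l:q_l>0\}$ form a closed pair. Conversely, given a closed pair, take $p=-1$ on $U$, $q=1$ on $V$, and zero elsewhere. This descent has load at most $1$ in every column and at most $0$ in tight columns, so it is allowed. Hence $\mu\in Q_s$ if and only if $\mu$ has a closed pair.

Suppose $(U,V)$ is closed for $\mu$, and no variable dividing $\mu$ lies in $Q_s$. If $j$ begins a run of $U$, then $(\{j\},\emptyset)$ is not closed for $T_j$. The same reasoning applies to $V$, and we get:
\begin{enumerate}
\item[(d)] If $j$ begins a run of $U$, then some tight late column has $j(i)=j$. If $l$ ends a run of $V$, then some tight early column has $l(i)=l$.
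\end{enumerate}
By (a) and (b), both $U$ and $V$ are then nonempty.

Let $(U',V')$ be closed for a second such monomial $\mu'$, with $\max V'\le\max V$. Put
\[
j_0=\min U',\quad j_1=\max(U\cup U'),\quad l_0=\min V',\quad l_1=\max V.
\]
We claim that $([j_0,j_1],[l_0,l_1])$ is closed for $T_{j_0}T'_{l_1+1}$. Condition (c) is clear. For the other two, we use that $j(i)$ and $l(i)$ are monotone in the same direction on early columns, and also on late columns.

To check (b), let $i$ be tight and late with $j(i)\in[j_0,j_1]$. If $j(i)=j_0$, then $l(i)\in V'$. Otherwise, compare $i$ with the column that (d) provides for $j_0$. Either way $l(i)\ge l_0$. If $j(i)\in U\cup U'$, then $l(i)\in V\cup V'$. Otherwise, a run of $U$ or $U'$ containing $j_1$ begins after $j(i)$, and we compare $i$ with the column for the beginning of this run. Either way $l(i)\le l_1$.

To check (a), let $i$ be tight and early with $l(i)\in[l_0,l_1]$. If $l(i)=l_1$, then $j(i)\in U$. Otherwise, compare $i$ with the column for $l_1$. Either way $j(i)\le j_1$. If $l(i)\in V'$, then $j(i)\in U'$. Otherwise, the first run of $V'$ ends before $l(i)$, and we compare $i$ with the column for the end of this run. Either way $j(i)\ge j_0$. This proves the claim.

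Taking $\mu'=\mu$ and the same closed pair shows that $Q_s$ is generated by variables and products $T_jT'_l$. Next, let $\mu=T_jT'_l$ and $\mu'=T_{j'}T'_{l'}$ be minimal generators with $l'\le l$. By (c), we have $\min U'=j'$, $\max V=l-1$, and $\max V'=l'-1$. So the claim gives $T_{j'}T'_l\in Q_s$. In the bipartite graph of quadratic minimal generators, the neighborhoods of the $T'_l$ are therefore nested. This makes it a Ferrers graph, and Lemma \ref{l:slices} applies.
\end{proof}

\begin{lem}\label{l:cubic}
The Borel generators $M,N$ of an ideal of type $(2,3)$ can be labeled so that $\delta=\tau(M)-\tau(N)$ has entries in $\{-1,0,1,2\}$ and its negative entries occupy an interval $\Omega$.
\end{lem}

\begin{proof}
Write $M=x_{a_1}x_{a_2}x_{a_3}$ and $N=x_{b_1}x_{b_2}x_{b_3}$ with weakly increasing indices. Then $\delta$ is the sum of the vectors $\tau(x_{a_k})-\tau(x_{b_k})$, each of which is zero or plus or minus the indicator of an interval. Intervals of opposite signs are disjoint, since $a_k\le i<b_k$ and $b_l\le i<a_l$ would give both $k<l$ and $l<k$. Both signs occur because $M$ and $N$ are incomparable, so one sign occurs exactly once.
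\end{proof}

\begin{prop}\label{p:cc}
The skeleton of two ideals of type $(2,3)$ has $\reg C\le1$.
\end{prop}

\begin{proof}
By Lemma \ref{l:cubic}, we may label the variables so that the moves replacing $T_1$ by $T_2$ and $T'_1$ by $T'_2$ have loads $\gamma$ and $\gamma'$ with entries in $[-2,1]$. Write $(p,q)$ for $p$ times the first move plus $q$ times the second. In the lexicographic order with $T_1\succ T_2\succ T'_1\succ T'_2$, a descent has $p>0$, or $p=0$ and $q>0$. If $pq=0$, it dominates $(1,0)$ or $(0,1)$. Three cases remain.
\begin{itemize}
\item If $p,q>0$, it dominates $(1,1)$, because $\gamma_i+\gamma'_i>0$ implies $\gamma_i,\gamma'_i\ge0$.
\item If $p>-q>0$, it dominates $(1,0)$, because $\gamma_i=1$ implies $p\gamma_i+q\gamma'_i\ge p+q\ge1$.
\item If $-q\ge p>0$, it dominates $(1,-1)$. Indeed, $\gamma_i-\gamma'_i>0$ implies $\gamma'_i\le0$, and then $p\gamma_i+q\gamma'_i=p(\gamma_i-\gamma'_i)+(p+q)\gamma'_i\ge\gamma_i-\gamma'_i$.
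\end{itemize}
So each $Q_s$ is generated by some of $T_1,T'_1,T_1T'_1,T_1T'_2$, and Lemma \ref{l:slices} applies.
\end{proof}

\begin{prop}\label{p:qc}
The skeleton of two ideals of types $(g,2)$ and $(2,3)$ has $\reg C\le1$.
\end{prop}

\begin{proof}
Let $C_1$ be the skeleton of the quadratic ideal. Call $(i,i')$ a \emph{linked pair} if $i$ is a left column, $i'$ is a right column, and $j(i')\le j(i)$. Put $\kappa_i=0$ for left columns. For right columns, put $\kappa_i=2$ if $j(i)=0$, and $\kappa_i=1$ otherwise. For $v\in\ZZ^{n-1}$ and $k\geq0$, we claim that $z^vt_1^k\in C_1$ if and only if
\begin{equation}\label{eq:ineq}
v_i\ge\kappa_ik\ \text{ for all }i,\qquad v_i+v_{i'}-2k\ge0\ \text{ for all linked pairs}.
\end{equation}
By \eqref{eq:load}, membership means that there are integers $0=p_0\le\dots\le p_g=k$ with $p_{j(i)}\le v_i$ on the left and $p_{j(i')}\ge2k-v_{i'}$ on the right. This implies \eqref{eq:ineq}. Conversely, for $j<g$ take $p_j$ to be the maximum of $0$ and the numbers $2k-v_{i'}$ over right columns with $j(i')\le j$. We call $v_i+v_{i'}-2k$ the \emph{excess} of the pair.

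Let $\delta$ and $\Omega$ be as in Lemma \ref{l:cubic}, and put $f=z^{\delta^+}$ and $h=z^{\delta^-}$. After removing a common monomial factor, $C=C_1[ft_2,ht_2]$. Let $G=f^{-1}C_1\cap h^{-1}C_1$. Consider the surjection $C_1[T'_1,T'_2]\to C$ with $T'_1\mapsto ft_2$ and $T'_2\mapsto ht_2$. Since the inequalities \eqref{eq:ineq} are linear, the exponents of $T'_1$ in the monomials with a given image form an interval. So the kernel is spanned by differences of consecutive such monomials, and we have an exact sequence
\[
0\longrightarrow G[T'_1,T'_2](-1)\xrightarrow{\ hT'_1-fT'_2\ }C_1[T'_1,T'_2]\longrightarrow C\longrightarrow0,
\]
where the shift refers to level. As $\reg C_1=0$, it suffices to prove $\reg G\le1$.

Factor $f=f_Lf_R$ and $h=h_Lh_R$ according to left and right columns, and put
\[
G_1=f_R^{-1}C_1\cap h_L^{-1}C_1,\qquad G_2=f_L^{-1}C_1\cap h_R^{-1}C_1.
\]
Then $h_LG_1=(h_LC_1:_{C_1}f_R)$, and similarly for $G_2$. By Proposition \ref{p:quadric}, both modules have regularity at most one.

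Each of $G_1$, $G_2$, and $G$ is described by \eqref{eq:ineq}, except that certain linked pairs may have excess $-1$. For $G_1$ these are the pairs with $i\in\Omega$ and $\delta_{i'}>0$. For $G_2$ they are the pairs with $\delta_i>0$ and $i'\in\Omega$. For $G$ they are the pairs of either kind. In particular, $G_1\cap G_2=C_1$.

We claim that $G=G_1+G_2$. If not, some monomial of $G$ has excess $-1$ at a pair $(i_1,i_1')$ of the first kind and at a pair $(i_2,i_2')$ of the second kind. The interval $\Omega$ contains $i_1$ and $i_2'$, but neither $i_2$ nor $i_1'$. Hence $i_2<i_1<i_2'<i_1'$, and
\[
j(i_1')\le j(i_2')\le j(i_2)\le j(i_1).
\]
So $(i_1,i_2')$ and $(i_2,i_1')$ are linked. They are of neither kind, so their excesses are nonnegative. But these two excesses have the same sum as the original two, namely $-2$. This contradiction proves the claim.

The exact sequence $0\to C_1\to G_1\oplus G_2\to G\to0$ now gives $\reg G\le1$.
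\end{proof}

\section{The classification}\label{s:class}

It remains to show that the lists in Theorem \ref{t:class} cannot be enlarged. Call a collection \emph{obstructed} if some monomial of $\cF$ of degree three has exactly two factorizations into generators of $\cF$, and these have no factor in common. Two factorizations related by a quadratic relation share a factor, so $\cF$ then has a minimal cubic relation. By Theorem \ref{t:criterion}, neither $\cF$ nor $\cR$ is Koszul.

\begin{lem}\label{l:six}
There are obstructed collections with each of the following six lists of types:
\[
(3,6);\quad(4,4);\quad(5,3);\quad(2,2),(2,4);\quad(3,3),(2,2);\quad(2,2),(2,2),(2,2).
\]
\end{lem}

\begin{proof}
Put $\xi=x_1x_5$, $\eta=x_2x_4$, and $\zeta=x_3^2$. The table gives the Borel generators of each ideal and a relation among them, with the $t_c$ suppressed.
\[
\begin{array}{l|l}
\{x_1^3x_3^3,\ x_2^6,\ x_1^2x_2^2x_3^2\}&(x_1^3x_3^3)^2(x_2^6)=(x_1^2x_2^2x_3^2)^3\\[2pt]
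\{\xi\eta,\ \xi\zeta,\ \eta^2,\ \zeta^2\}&(\xi\eta)^2(\zeta^2)=(\xi\zeta)^2(\eta^2)\\[2pt]
\{\eta,\zeta\},\ \{\eta^2,\zeta^2\}&(\eta)^2(\zeta^2)=(\zeta)^2(\eta^2)\\[2pt]
\{\xi,\eta\},\ \{\eta,\zeta\},\ \{\zeta,\xi\}&(\xi)(\eta)(\zeta)=(\eta)(\zeta)(\xi)\\[2pt]\hline
\{x_2x_4x_5,\ x_1x_3x_6,\ x_2^2x_6,\ x_3x_4^2,\ x_1x_5^2\}&(x_2x_4x_5)^2(x_1x_3x_6)=(x_2^2x_6)(x_3x_4^2)(x_1x_5^2)\\[2pt]
\{x_2x_4x_5,\ x_3x_4^2,\ x_1x_5^2\},\ \{x_1x_3,\ x_2^2\}&(x_2x_4x_5)^2(x_1x_3)=(x_3x_4^2)(x_1x_5^2)(x_2^2)
\end{array}
\]
Above the line, give $x_i$ weight $i$. Below it, give $x_1,\dots,x_6$ the weights $-6,-4,-2,1,3,8$. Within each set all monomials have the same weight, while a Borel move strictly lowers the weight. So the listed monomials are indeed the Borel generators. Moreover, any factorization of the displayed product in $\cF$ uses only Borel generators. Comparing exponents shows that, in each row, the lattice of relations among the Borel generators has rank one and is generated by the displayed relation. So the product has only the two displayed factorizations.
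\end{proof}

The first row is Example \ref{e:CDN}. The failure of the lists in the third and fourth rows is due to \cite{KLS}.

\begin{proof}[Proof of Theorem \ref{t:class}]
Principal Borel ideals do not affect $\reg C$. For the lists in the theorem, $\reg C\le1$ by the proof of Corollary \ref{c:twoborel} and by Propositions \ref{p:three}, \ref{p:four}, \ref{p:quadric}, \ref{p:qq}, \ref{p:cc}, and \ref{p:qc}. By Corollary \ref{c:reg}, $\cR$ and $\cF$ are Koszul.

Every other list arises from one in Lemma \ref{l:six} by appending types and increasing entries. So it suffices to realize these operations while keeping the collection obstructed. Appending an ideal does not change the factorizations of a monomial that does not involve the new $t_c$. Replacing $I_c$ by $x_1I_c$ raises $d_c$ by one and leaves $\cF$ unchanged up to isomorphism. To raise $g_c$, introduce a new first variable $x_0$ and a new last variable $x_{n+1}$, and give $I_c$ the additional Borel generator $x_0x_{n+1}^{d_c-1}$. It is incomparable with the old ones because $d_c\ge2$. Every new generator of $\cF$ is divisible by $x_0$, so the factorizations of the obstructing monomial are unchanged.
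\end{proof}

\section{Concluding remarks}\label{s:conclusion}

The theorem of \cite{DFMSS} provides a Gr\"obner basis of quadrics, which is more than the Koszul property. This conclusion also survives the addition of principal Borel ideals.

\begin{prop}\label{p:GB}
If $I_1,\dots,I_{r-1}$ are principal Borel and $I_r=\Borel(M,N)$ is equigenerated, then $\cF$ and $\cR$ are defined by Gr\"obner bases of quadrics.
\end{prop}

\begin{proof}
Since $\cR$ is the fiber ring of the collection enlarged by $\Borel(x_n)$, it suffices to treat $\cF$. Let $u^1,\dots,u^{r-1}$ be the vectors of the principal generators, and put $u^r=\tau(M)$ and $u^{r+1}=\tau(N)$. Present $\cF$ by the variables $Y_{j,w}$ of Corollary \ref{c:principal}. Compare monomials of equal degree first by their number of factors with $j=r+1$, and then by the order used there. Take the exchange relations and the linear forms $Y_{r+1,w}-Y_{r,w}$ for $w\in W(u')$, where $u'=\max(u^r,u^{r+1})$.

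Suppose two distinct monomials, divisible by no leading term, have the same image $\mu t^\bk$. By Lemma \ref{l:greedy}, one of them has more factors with $j=r+1$ than the other. Let $u$ be the sum of the vectors $u^j$ over all its factors but the last. Then $\tau(\mu)\ge u+u^{r+1}$, and the other monomial gives $\tau(\mu)\ge u+u^{r+1}+e(u^r-u^{r+1})$ for some $e\ge1$. By convexity $\tau(\mu)\ge u+u^r$, so $\mu\in W(u+u')$.

Take the greedy factorization of $\mu$ with the last vector $u^{r+1}$ replaced by $u'$. The last vector plays no role in the definition of an exchange, so this factorization is also greedy for the original vectors. By uniqueness, the last factor of our monomial lies in $W(u')$. Its variable is then a leading term, a contradiction. So we have a Gr\"obner basis, and eliminating the linear forms leaves one consisting of quadrics.
\end{proof}

\begin{remark}
The multi-Rees algebra of any collection of nonzero monomial ideals of $P$ is a skeleton. Multiply each ideal by a monomial with rapidly increasing exponents, and append a large common last coordinate to the exponent vectors of its minimal generators. The resulting vectors lie in $\Lambda$ and are pairwise incomparable. Thus condition (3) of Theorem \ref{t:criterion} arises for arbitrary monomial ideals, and Borel ideals are no simpler than these in general.
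\end{remark}

For the other new cases of Theorem \ref{t:class}, our method proves the Koszul property but does not produce a Gr\"obner basis for $\cR$.

\begin{question}
Is $\cR$ defined by a Gr\"obner basis of quadrics for every list in Theorem \ref{t:class}?
\end{question}

\begin{question}
Is the depth of $\cR$ determined by the skeleton in a simple way? In particular, is $\cR$ Cohen--Macaulay whenever $C$ is?
\end{question}

\end{document}
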